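\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\im}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\par\medskip\noindent\textit{#1}}

\begin{document}
\title{\bfseries Optimal Preprocessing for Product Queries\\ in Abelian Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many products along paths of an $n$-vertex directed acyclic graph must be stored if each reachable pair of vertices is to be served in $k$ steps. This is the shortcut set problem, whose exponent is not known for general graphs. We determine it, for every polynomial $k$, for layered graphs whose edges are translations of a finite abelian group. The number of products that is necessary and sufficient is
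\[
n^{o(1)}\cdot\max\Big\{(n/k)^{4/3},\ \max_{d\ge3}\,n^{2d/(d+1)}/k^{d-1}\Big\}.
\]
In particular, linear storage gives $n^{1/4+o(1)}$ steps. The known $n^{1/4}$ lower bounds come from graphs of this kind, and no choice of group, dimension or translations can raise their exponent. For superlinear storage, our lower bound is a polynomial improvement for the general shortcut set problem.
\end{abstract}

\section{Introduction}

Alon and Schieber \cite{AS} found the amount of preprocessing needed to answer, in $k$ steps, semigroup product queries along a path, and extended their algorithms to trees. We consider graphs in which the paths also branch and merge.

\head{Network Product Query.}
The edges of a directed acyclic graph $G$ carry elements of a semigroup. Given $u$ and a vertex $v$ reachable from $u$, return the product along some path from $u$ to $v$.

\medskip
A precomputed product along a path is a new edge joining its ends, called a \emph{shortcut}. We say that a set of shortcuts \emph{gives $k$ steps} if, after they are added, each reachable pair is joined by a path of at most $k$ edges. We count shortcuts only, and not the time needed to find or to retrieve them.

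The problem was posed for general graphs by Thorup \cite{Th}. Hesse \cite{He} showed that a linear number of shortcuts may leave a polynomial number of steps. For $O(n)$ shortcuts, the best published upper bound is $\tilde O(n^{1/3})$ steps, by Kogan and Parter \cite{KP}. The lower bound was raised to $n^{1/6}$ by Huang and Pettie \cite{HP}, and to $n^{1/4}$ by Bodwin and Hoppenworth \cite{BH} and Vassilevska Williams, Xu and Xu \cite{VXX}.

These three lower bounds share one form. Let $\Gamma$ be a finite abelian group and let $S_1,\dots,S_L$ be arbitrary nonempty subsets of $\Gamma$. The \emph{abelian network} they define has vertex set $\Gamma\times\{0,\dots,L\}$, and has an edge from $(z,t-1)$ to $(z+s,t)$ for each $z\in\Gamma$ and $s\in S_t$. The trivial group gives the path of \cite{AS}. The graphs of \cite{HP,BH,VXX} are abelian networks, except that they use a bounded region of $\Z^d$ in place of a torus. It is natural to ask whether a better choice of $\Gamma$ and of the sets $S_t$ could approach $n^{1/3}$. We show that it cannot, and we find the whole trade-off. Let
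\[
e(\beta)=\max\Big\{\tfrac43(1-\beta),\ \max_{d\ge3}\Big(\tfrac{2d}{d+1}-(d-1)\beta\Big)\Big\},
\]
where $d$ ranges over integers.

\medskip\noindent\textbf{Theorem.} \emph{Fix $0<\beta<1$ and let $k=\lceil n^\beta\rceil$.}

\emph{(1) In every abelian network with at most $n$ vertices, some set of $n^{e(\beta)+o(1)}$ shortcuts gives $k$ steps.}

\emph{(2) There is an abelian network with at most $n$ vertices in which $n^{e(\beta)-o(1)}$ shortcuts are needed to give $k$ steps.}

\medskip
The function $e$ is piecewise linear, with infinitely many pieces. It equals $\frac43(1-\beta)$ for $\beta\ge\frac14$, and $\frac32-2\beta$ for $\frac1{10}\le\beta\le\frac14$. The term with $d\ge4$ is the largest for $\frac2{(d+1)(d+2)}\le\beta\le\frac2{d(d+1)}$.

Part (1) shows that $O(n)$ shortcuts give $n^{1/4+o(1)}$ steps in every abelian network. It also shows that the sublinear lower bound $(n/k)^{4/3}$ of \cite{BH} is tight in this class.

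Part (2) is a lower bound for the general problem. To our knowledge it improves the earlier bounds for every $\beta<\frac14$. The edge-disjoint constructions of \cite{He,HP} give $n^{2d/(d+1)}/k^{d}$ shortcuts, and \cite{BH} gives $n^{5/4}/k$. For example, with $n^{6/5}$ shortcuts the bound of \cite{BH} is about $n^{1/20}$ steps, while ours is about $n^{3/20}$.

We do not settle the problem for general graphs. Our upper bound uses the group in an essential way, and the general exponent may be larger.

The closest earlier argument for the upper bound is the solution by Pham and Zakharov \cite{PZ} of the Erd\H os--Straus problem on non-averaging sets. We take from it the plan of alternating a structure theorem for sums with a passage to caps of a convex body. The greedy growth of sumsets is a standard device in the work of Szemer\'edi and Vu and of Conlon, Fox and Pham; see \cite{CFP}. Here the sets vary from layer to layer, the group may have torsion, and all sums must be served, not only the uniquely represented ones. The lower bound uses lattice points in balls, as in \cite{HP}, and the idea of \cite{BH} that the hard paths may overlap. Its new ingredient is that the radius changes from layer to layer like the marks on a ruler.

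Section 2 proves the upper bound and then the lower bound. Section 3 lists open problems.

\section{The Network Product Query}

Logarithms are to base two. For $B\subseteq\Gamma$, $jB$ is the $j$-fold sumset. For a convex set $Q$, $\lambda Q$ is its dilate. Throughout, $n$ is sufficiently large.

\subsection{High-level description of the preprocessing}

A path is a sequence of group elements, and may be replaced by any other legal sequence with the same sum. We show that, apart from a small share of the layers, sums over groups of layers lie in a progression of some rank $D$. If $D$ is large, each group has few possible sums, and we recur on the groups. If $D$ is small, we view the total sum as a point of a convex body in $\R^D$. A point deep inside can be rewritten using a small stock of sequences. The other points lie in a few small caps, and we recur on the caps.

\head{Parameters.}
Fix $0<\delta<\frac12$. Put
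\[
d_0=\lceil2/\delta\rceil,\qquad r=2d_0,\qquad \theta=\frac{\delta}{100d_0^2},\qquad \eta=\min\Big\{\frac\beta4,\frac\delta{3d_0}\Big\}.
\]
Let $K$ be the largest power of two not exceeding $n^\eta$, and let $l=\lfloor K^\theta\rfloor$. In the upper bound, $C$ and $c$ denote positive constants that depend only on $\delta$ and may change from line to line. Let $\gamma_d=\frac{d-1}{d+1}$, and define
\[
\varphi_2(W,k)=(W/k^3)^{1/3},\qquad \varphi_d(W,k)=(W/k^d)^{\gamma_d}\ \ (d\ge3),\qquad \varphi=\max_{2\le d\le d_0}\varphi_d .
\]
The function $\varphi$ increases with $W$. For $\lambda\ge1$ we have $\varphi(\lambda W,k)\le\lambda\varphi(W,k)$ and $\varphi(W,k/\lambda)\le\lambda^{d_0}\varphi(W,k)$.

\head{A more general problem.}
An \emph{instance} consists of the following.

(i) At most $K$ disjoint intervals of positions, called \emph{atoms}. They have a common length $\mu$, which is a power of two, and total length $N\le n$.

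(ii) For each position $t$, a cost function $c_t:\Gamma\to[0,\infty]$ with $c_t(0)=0$. A sequence $x=(x_t)$ has cost $\sum_t c_t(x_t)$ and sum $\sigma(x)=\sum_t x_t$. It is \emph{legal} if its cost is finite.

(iii) A \emph{width} $W\le n$, which is an upper bound on the number of sums of sequences of cost at most $1$.

(iv) A number of steps $k\ge K$.

(v) At most $n$ \emph{queries} $(X,x)$. Here $X$ is a set of \emph{forbidden} atoms, and $x$ is a sequence of cost at most $1$ on the other atoms. When convenient, we extend $x$ by zeros.

A \emph{word} is a pair $(J,v)$, where $J$ is an interval inside an atom and $v$ is the sum of a legal sequence on $J$. A set of words \emph{serves} $(X,x)$ if there is a legal sequence $y$ on the atoms outside $X$ such that:
\begin{itemize}
\item $\sigma(y)=\sigma(x)$;
\item these atoms can be cut into at most $k$ intervals $J$, each of which is a single position or has $(J,\sigma(y|_J))$ in the set.
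\end{itemize}

\medskip\noindent\textbf{Proposition.} \emph{Let $|\Gamma|\le n$. In an instance with no forbidden atoms, all the queries can be served by at most}
\[
Z=K^{3d_0}\,(WN\mu)^\delta\,N\,\varphi(W,k)
\]
\emph{words.}

\head{The Proposition implies part (1).}
We may assume $L>k$, so that $|\Gamma|\le n/k$. Subtract a fixed element of $S_t$ from $S_t$, so that $0\in S_t$. This only relabels the layers. Let $c_t$ be $0$ on $S_t$ and $\infty$ elsewhere.

Put $k'=k/(3\log n)$. For each dyadic interval of positions of length $N>k'$, form an instance with $K$ atoms, width $|\Gamma|$ and $k'$ steps. It has one query for each attainable sum. Turn each word into $|\Gamma|$ shortcuts, one from each vertex of the layer where it starts.

Any interval of positions is a union of at most $3\log n$ dyadic intervals, and those of length at most $k'$ need no shortcuts. So the shortcuts give $k$ steps. The dyadic intervals have total length $O(L\log n)$. The number of shortcuts is therefore at most
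\[
n^{1+5\delta}\varphi(n/k,k)\le n^{e(\beta)+5\delta}.
\]
Since $\delta$ is arbitrary, part (1) follows.

\subsection{Tools}

Given a subgroup $H\le\Gamma$, a homomorphism $\pi:\Z^D\to\Gamma$ and a set $U\subseteq\R^D$, write
\[
\im U=H+\pi(U\cap\Z^D).
\]
If $U$ is an axis-parallel box centered at $0$, then $\im U$ is a \emph{coset progression} of rank $D$. It is \emph{$2$-proper} if $(h,z)\mapsto h+\pi(z)$ is injective on $H\times(2U\cap\Z^D)$. In rank zero we take volumes to be $1$.

We use two results of Tao and Vu \cite[Theorem 1.21 and Corollary 1.18]{TV}. Their constants depend only on $d$.

(TV1) If $m^d|B|\ge C|mB|$, then there is a coset progression $P$ of rank less than $d$ such that $mB$ contains a translate of $P$ and is contained in a translate of $CP$.

(TV2) For every coset progression $P$ of rank less than $d$, there is a $2$-proper one $P'$ of rank less than $d$ with $P\subseteq P'\subseteq CP$ and $|P'|\le C|P|$.

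\medskip\noindent\textbf{Lemma 1.} \emph{Let $0\in B=-B$, $m\ge\sqrt l$ and $|mB|\le2l^{d_0}|B|$. Then there are $D\le r$, $H$, $\pi$, a box $Q=\prod_{j\le D}[-N_j,N_j]$ with all $N_j\ge1$, and an odd map $\psi:B\to Q\cap\Z^D$, such that:}

\emph{(a) $v\in H+\pi(\psi(v))$ for all $v\in B$, and $\psi(v+v')=\psi(v)+\psi(v')$ whenever $v,v',v+v'\in B$;}

\emph{(b) $\im{mQ}\subseteq CmB$;}

\emph{(c) $c|mB|\le|H|\vol(mQ)\le C|mB|$.}

\emph{Moreover, $jB\subseteq\im{jQ}$ and $|jB|\le C(j/m)^D|mB|$ for every integer $j\ge1$.}

\head{Proof.}
Apply (TV1) with $d=r+1$. Since $0\in B=-B$, we get $P\subseteq2mB$, $mB\subseteq2CP$ and $|P|\le|mB|$. Apply (TV2) to $2CP$. This gives a $2$-proper progression, which we write as $\im{mQ}$, with
\[
mB\subseteq\im{mQ}\subseteq CmB,\qquad |\im{mQ}|\le C|mB|.
\]
Let $\psi$ be its coordinate map to $\Z^D$. By $2$-properness, $\psi$ is additive as long as the summands and the sum lie in $\im{mQ}$. Hence $m\psi(v)=\psi(mv)\in mQ$ for $v\in B$, that is, $\psi(B)\subseteq Q$.

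Delete the coordinates that vanish on $\psi(B)$. This preserves the displayed properties and makes every $N_j\ge1$. The box $jQ$ then has $\Theta(\vol(jQ))$ lattice points for each $j\ge1$, and the remaining claims follow. \hfill$\Box$

\medskip\noindent\textbf{Lemma 2.} \emph{Let $F\subseteq\Gamma$ be nonempty. Let $A_1,A_2,\dots$ be sets that contain $0$ and satisfy $|F+A_g|\le(1+1/j)|F|$. Put $A=\{0\}\cup\bigcup_g(A_g\cup-A_g)$. Then $|(F+v)\setminus F|\le(i/j)|F|$ for every $v\in iA$, and $|\lfloor j/2\rfloor A|\le2|F|$.}

\head{Proof.}
The function $v\mapsto|(F+v)\setminus F|$ is even and subadditive, and is at most $|F|/j$ on $A$. This gives the first claim. Thus $|(F+v)\cap F|\ge|F|/2$ for $v\in\lfloor j/2\rfloor A$. The second claim follows from $\sum_v|(F+v)\cap F|=|F|^2$. \hfill$\Box$

\medskip
Note also that a subset of $\Gamma$ can grow by a factor $1+1/j$ at most $2j\log n$ times.

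\medskip\noindent\textbf{Lemma 3.} \emph{Let $k\ge K^3$, $1/l\le\varepsilon\le1$, and let $D\ge1$ be an integer. At least one of the following holds.}
\[
\text{(A)}\quad\varphi(W/l^D,k/l)\le\varphi(W,k),\qquad\qquad
\text{(B)}\quad\varepsilon^{-\gamma_D}\varphi(\varepsilon W,k)\le\varphi(W,k).
\]
\emph{If $D\ge d_0$, then (A) holds.}

\head{Proof.}
The inequality in (A) holds for each $\varphi_d$ with $\max\{d,3\}\le D$. The inequality in (B) holds for each $\varphi_d$ with $d\ge D$. This settles $D\le2$ and $D\ge d_0$.

Let $3\le D<d_0$. Put $f_2=3$ and $f_d=d(d+3)/2$ for $d\ge3$. These numbers increase, and $\varphi_{d+1}\ge\varphi_d$ exactly when $W\ge k^{f_d}$.

If $\varepsilon W\ge k^{f_{D-1}}$, then $\varphi_D$ dominates all $\varphi_d$ with $d<D$ at the point $(\varepsilon W,k)$. So (B) holds.

Otherwise $W<lk^{f_{D-1}}\le(k/l)^{f_D}$, because $k\ge l^{f_D+1}$. Then $\varphi_D$ dominates all $\varphi_d$ with $d>D$ at the point $(W/l^D,k/l)$. So (A) holds. \hfill$\Box$

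\head{Facts from convex geometry.}
Here $1\le D\le r$, $P\subseteq\R^D$ is a convex body, and $Q$ is a box as in Lemma 1. A \emph{cap} of $P$ is its intersection with a half-space.

(G1) For small $\varepsilon$, the union of all caps of volume at most $\varepsilon\vol P$ can be covered by $C\varepsilon^{-\gamma_D}$ caps of positive volume at most $C\varepsilon\vol P$. This is the economic cap covering theorem of B\'ar\'any and Larman, together with the bound $C\varepsilon^{2/(D+1)}\vol P$ on the volume of that union \cite{BL,Ba}. For $D=1$ it is trivial.

(G2) If $0\in A_g\subseteq Q$ for all $g$, then each point of $\sum_g\conv A_g$ lies in $\sum_gA_g+DQ$. This is the Shapley--Folkman lemma.

(G3) $\vol(P-P)\le C\vol P$. This is the Rogers--Shephard inequality.

(G4) A convex subset $U$ of $\lambda Q$, $\lambda\ge1$, has at most $\vol(U+Q)\le\vol U+C\lambda^{D-1}\vol Q$ lattice points.

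(G5) If all the subset sums of $w_1,w_2,\dots$ lie in a symmetric convex body $U$, then $\sum_t\|w_t\|_U\le C_1$, a constant. Indeed, the norm is within a constant factor of the $\ell_1$ norm in a suitable basis. In each coordinate, add up the positive and the negative entries separately.

\subsection{The upper bound}

We prove the Proposition by a recursive construction. Each recursive call reduces $WN\mu$ by at least a fixed positive power of $n$, so the depth is bounded by a constant. Each level adds at most $l$ atoms to the forbidden set of a query. We may therefore assume that $|X|\le l^2$ throughout. We show that every instance in the recursion is served by at most $Z$ words, assuming this for the instances that it calls.

\head{The base cases.}
If $N\le k$, no words are needed. Suppose that $N>k$ and $k<K^3$. For each atom, store all the sums of cost at most $1$. This serves every query in $K\le k$ steps. It uses at most $KW\le NW$ words, and
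\[
W\le W^{2/(d_0+1)}k^{d_0}\varphi_{d_0}(W,k)\le W^\delta K^{3d_0}\varphi(W,k).
\]
So we assume from now on that $N>k\ge K^3$.

\head{Stage 1: single atoms and groups.}
For each atom we create a \emph{single instance}. It is the atom cut into $K$ smaller atoms, with the same costs and width, and with $k/l^5$ steps. A query may be served on up to $l^4$ atoms through their single instances, in at most $k/4$ steps in all. If there are at most $l^4$ atoms, we are done.

Otherwise, call an atom \emph{heavy} for a query if the query costs more than $1/l$ on it. A query has at most $l$ heavy atoms. It is served on them through their single instances, and we add them to its set $X$.

Put $b=10(\log n)/l$, and assign the atoms at random to $l$ \emph{groups}. By the Chernoff bound we can fix an assignment in which each group has total length at most $2N/l$, and each query costs at most $b$ on each group.

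We shall remove some atoms and some groups. Removed atoms are served through their single instances. Each query will use $O(l^3\log n)$ of these. Removed groups together form the \emph{side instance}, with the same costs and width, and with $k/4$ steps. The groups that remain are also allowed $k/4$ steps.

At any moment, let $B_g$ be the set of sums of sequences of cost at most $2b$ on the present atoms of group $g$. Let $B_g^X$ be defined in the same way without the atoms of $X$. Put
\[
B=\{0\}\cup\bigcup_g(B_g\cup-B_g),
\]
where $g$ ranges over the present groups. Removals can only shrink these sets.

\head{Stage 2: making $B$ stable.}
For $1\le i\le r+2$ let
\[
\tau_i=l^{\theta^i},\qquad m_i=\lfloor l/\tau_i\rfloor,\qquad\text{and put}\qquad q=\lfloor l/\tau_{r+1}^{1/3}\rfloor .
\]
Each $\tau_i$ is at least a fixed positive power of $n$, and $\tau_{i+1}=\tau_i^\theta$.

Start with $F=\{0\}$. While some present group has $|F+B_g|>(1+1/(2m_{r+2}))|F|$, replace $F$ by $F+B_g$ and remove that group. At most $4m_{r+2}\log n$ groups are removed. Each element of $F$ thus has cost at most $8bm_{r+2}\log n\le1$, so $|F|\le W$. By Lemma 2,
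\begin{equation}\label{top}
|m_iB|\le2W\qquad(1\le i\le r+2).
\end{equation}

A \emph{small deletion} is the deletion of at most $q$ groups and at most $l^3$ atoms. Let $\xi>0$ be a sufficiently small constant. While some small deletion reduces one of the numbers $|m_iB|$, $|2m_iB|$ below $1-\xi$ times its value, carry it out. The product of these numbers is at most $n^{2r+4}$, so this happens $O(\log n)$ times.

Including the at most $q$ groups removed in Stage 4, the side instance will have $O(l\log n/\tau_{r+2})$ groups. So a sequence that costs at most $2b$ on each of them costs at most $1$, and is a valid query.

\head{Stage 3: the rank.}
If $|B|\le W/l^{d_0}$, go to Case A below. Otherwise, by \eqref{top}, Lemma 1 applies to each $m_i$. It gives ranks $D_1,\dots,D_{r+2}\in\{0,\dots,r\}$. These cannot be strictly decreasing, so $D_{i+1}\ge D_i$ for some $i\le r+1$. Fix such an $i$. Put
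\[
m=m_i,\qquad\tau=\tau_i,\qquad D=D_i,\qquad\varepsilon=\tau^{-1/2},
\]
and let $H,\pi,Q,\psi$ be given by Lemma 1 for $m$. The last claim of Lemma 1, applied at $m_{i+1}$, gives
\[
|mB|\le C(m_i/m_{i+1})^{D_{i+1}}\cdot2W\le C\tau^{-(1-\theta)D}W.
\]
By Lemma 1(c),
\begin{equation}\label{vol}
|B|\le C|H|\vol Q\le C\tau^{\theta r}W/l^D .
\end{equation}
We distinguish two cases.

\head{(Case A)} Either $|B|\le W/l^{d_0}$, or $D\ge1$ and alternative (A) of Lemma 3 holds. Each present group becomes an instance with costs $c_t/(2b)$, width $W'=\min\{W,|B|\}$ and $k/(4l)$ steps. By \eqref{vol} and Lemma 3,
\begin{equation}\label{caseA}
\varphi(W',k/(4l))\le Cl^{\theta r}\varphi(W,k).
\end{equation}
Each query is restricted to these instances and to the side instance. Nothing more is done.

\head{(Case B)} Otherwise. Then $D=0$, or alternative (B) holds. We go on to Stages 4 and 5. They use the following consequence of Stage 2.

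\medskip\noindent\textbf{Claim.} \emph{If a small deletion turns $B$ into $B'$, then $\im{mQ}\subseteq CmB'$ and $\conv\psi(B')\supseteq cQ$.}

\head{Proof.}
Let $v\in mB$. The set $v+mB'$ lies in $2mB$. By Lemma 1, its size is at least
\[
(1-\xi)|mB|\ge(1-\xi)c\,|2mB|>\xi|2mB|,
\]
where the last inequality is the condition on $\xi$. Since $|2mB\setminus2mB'|\le\xi|2mB|$, the set $v+mB'$ meets $2mB'$. So $mB\subseteq3mB'$, and the first assertion follows from Lemma 1(b).

For the second, let $D\ge1$ and $U=\conv\psi(B')$. We have $mB'\subseteq\im{mU}$, so $mU$ has at least $|mB'|/|H|\ge c\vol(mQ)$ lattice points. By (G4), $\vol U\ge c\vol Q$. A symmetric convex subset of $Q$ with this volume contains $cQ$, for a smaller constant $c$. \hfill$\Box$

\head{Stage 4: a reserve that absorbs errors.}
Put $m'=m\lceil\log n\rceil^{r+1}$ and $m''=4m'\log n$. We choose at most $q/4$ \emph{reserve} groups, the same for all queries, with the following property. For every query $(X,x)$ there are a set $R$ of at most $m''$ reserve groups and an element $z\in\im{m''Q}$ such that
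\begin{equation}\label{fill}
z+\im{mQ}\subseteq\sum_{g\in R}B_g^X .
\end{equation}

Draw two lists, each of $\lfloor q/8\rfloor$ independent uniformly random groups. The present groups that occur in them are the reserve groups.

Fix a query and start with $F_1=\{0\}$. Call a present, unused group $g$ \emph{useful} if $|F_1+B_g^X|>(1+1/m')|F_1|$. Scan the first list. Whenever the current group is useful, add $B_g^X$ to $F_1$ and mark the group as used. Stop as soon as at most $q/4$ groups are useful.

At most $2m'\log n$ groups can be used. Until we stop, each entry of the list is useful with conditional probability at least $q/(4l)$. Since
\[
q^2/l\ge c\,l\,\tau_{r+1}^{-2/3}\gg m'\log^2n,
\]
the Chernoff bound shows that the scan stops before the list ends, with probability at least $1-n^{-3}$. Build $F_2$ in the same way from the second list, among the groups that are still unused. We fix lists for which both scans stop for every query.

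Let $R$ be the set of used groups. Delete $X$, the groups of $R$, and the groups that were useful at the end of either scan. This is a small deletion; let it turn $B$ into $B'$. Lemma 2 applies to $B'$ with $j=m'$, for both $F_1$ and $F_2$.

For $\lambda\ge1$, each lattice point of $\lambda mQ$ is a sum of $\lceil2\lambda\rceil$ lattice points of $mQ$. So the Claim gives $\im{cm'Q}\subseteq\lfloor m'/2\rfloor B'$, and hence $|\im{cm'Q}|\le2|F_2|$. On the other hand, $F_1+F_2\subseteq\im{m''Q}$, and this set is covered by $(C\log n)^D$ translates of $\im{cm'Q}$. Therefore some $z\in F_1+F_2$ satisfies
\[
|F_1\cap(z-F_2)|\ge\frac{|F_1||F_2|}{|F_1+F_2|}\ge\frac{|F_1|}{C(C\log n)^{D}} .
\]
Let $v\in\im{mQ}\subseteq CmB'$. By Lemma 2, at most $(Cm/m')|F_1|$ elements $f\in F_1$ have $f+v\notin F_1$. This is smaller than the last bound. So some $f\in F_1\cap(z-F_2)$ has $f+v\in F_1$. Then
\[
z+v=(f+v)+(z-f)\in F_1+F_2,
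\]
which proves \eqref{fill}.

We move the reserve groups to the side instance, and call the remaining ones the \emph{main} groups. The sets $B$ and $Q$ and the map $\psi$ keep their meaning from Stage 3.

\head{Stage 5: the convex body.}
If $D=0$, then $B\subseteq H$. We replace each query by zero on the main groups and, by \eqref{fill}, restore its sum on the groups of $R$. One word for each main atom suffices. So assume $D\ge1$.

For a set $Y$ of atoms, let
\[
P(Y)=\sum_{g\text{ main}}\conv\psi(B_g^Y)\subseteq lQ .
\]
Suppose $|Y|\le l^3$, and let $u$ be a nonzero linear functional. At least $q/2$ main groups have an element $v\in B_g^Y$ with $|u(\psi(v))|\ge c\max_Qu$. Otherwise, deleting those groups, the reserve groups and $Y$ would contradict the Claim. Each $B_g^Y$ contains $0$, so
\begin{equation}\label{fat}
P(Y)-P(Y)\supseteq c\,qQ .
\end{equation}

Start with $Y=\emptyset$. While some set $X$ of at most $l^2$ main atoms has $\vol P(Y\cup X)<(1-\varepsilon)\vol P(Y)$, add $X$ to $Y$. By \eqref{fat} and (G3), this happens $O(\varepsilon^{-1}\log n)$ times, so $|Y|\le l^3/2$ throughout. Remove the atoms of $Y$, and put $P=P(Y)$.

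For a sequence $x$ of cost at most $2b$ on each main group, let $p(x)=\sum_t\psi(x_t)$, summed over the main positions that remain. By Lemma 1(a), $p(x)\in P$, and the sum of $x$ over these positions lies in $H+\pi(p(x))$. Call a query \emph{shallow} if $p(x)$ lies in a cap of $P$ of volume at most $3\varepsilon\vol P$, and \emph{deep} otherwise.

\head{Stage 5.1: deep queries.}
Cut $Q$ into $(2K)^D$ equal boxes. For each main atom and each box, store one word on the whole atom that has cost at most $2b$ and whose $\psi$-value lies in the box, if there is such a word. We call these words the \emph{stock}.

Let $(X,x)$ be deep, and put $p=p(x)$ and $P_X=P(Y\cup X)$. For any nonzero functional $u$, the half-space $\{u\ge u(p)\}$ meets $P_X$ in volume at least $2\varepsilon\vol P$. Let $\omega$ be the length of the interval $u(P)$. A slab $\{a\le u\le a+h\}$ meets $P$ in volume at most $D(h/\omega)\vol P$, as one sees by taking cones over a section. Hence $\max_{P_X}u\ge u(p)+2\varepsilon\omega/D$. This holds for every $u$, so by \eqref{fat},
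\[
P_X\supseteq p+(2\varepsilon/D)(P-P)\supseteq p+c\,\varepsilon qQ\supseteq p+2m''Q .
\]
The last inclusion holds because $\varepsilon q\ge c\,l\tau^{-5/6}$, while $m''\le(l/\tau)(\log n)^{O(1)}$.

Take $R$ and $z$ from \eqref{fill}. Then $\sigma(x|_R)-z\in H+\pi(w)$ for some lattice point $w\in2m''Q$, and $p+w\in P_X$. By (G2), there is a sequence on the main atoms outside $X$, of cost at most $2b$ on each group, whose $\psi$-sum differs from $p+w$ by a point of $DQ$. Replace it on each of these atoms by the stock word in the same box. There are at most $K$ atoms, so the $\psi$-sum changes by a point of $Q$. Call the resulting sequence $y$. Then
\[
\sigma(x|_{\rm main})+\sigma(x|_R)-\sigma(y)\in z+\im{(D+1)Q}\subseteq z+\im{mQ}.
\]
By \eqref{fill}, the left side is the sum of a sequence $\tilde x$ on $R$ that avoids $X$ and costs at most $2b$ on each group.

Replace $x$ by $y$ on the main groups and by $\tilde x$ on $R$. The total sum does not change. The main groups are now served by the stock in at most $K\le k/4$ steps. The modified sequence on the removed groups is passed to the side instance.

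\head{Stage 5.2: shallow queries.}
By (G1), the points $p(x)$ of the shallow queries are covered by $C\varepsilon^{-\gamma_D}$ caps of volume at most $C\varepsilon\vol P$. Assign each shallow query to one such cap. We create one instance for each cap that receives a query.

Write the cap as $\{v\in P:u(v)\ge\max_Pu-h\}$. Let $P^*$ be the cap with $2h$ in place of $h$. By convexity, its volume is at most $2^D$ times larger. Let $U=P^*-P^*$. By (G3),
\[
U\subseteq2lQ,\qquad\vol U\le C\varepsilon l^D\vol Q .
\]

Fix one query $x^0$ assigned to the cap, and let $x$ be any query assigned to it. For a set $J$ of main positions, let $x'$ equal $x$ on $J$ and $x^0$ elsewhere. Let $x''$ be the opposite mixture. Both cost at most $2b$ on each group, so $p(x'),p(x'')\in P$. Also $p(x')+p(x'')=p(x)+p(x^0)$. It follows that $p(x')\in P^*$, and so
\[
\sum_{t\in J}\big(\psi(x_t)-\psi(x^0_t)\big)\in U .
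\]
By (G5), $\sum_t\|\psi(x_t)-\psi(x_t^0)\|_U\le C_1$.

The new instance has the main atoms, $k/4$ steps, and the costs
\[
c'_t(a-x^0_t)=\begin{cases}\|\psi(a)-\psi(x_t^0)\|_U/C_1&\text{if }c_t(a)\le2b,\\ \infty&\text{otherwise.}\end{cases}
\]
Its queries are the sequences $x-x^0$, restricted to the atoms outside $X$. They cost at most $1$. Adding $x^0$ back turns the legal sequences and words of the new instance into legal sequences and words of the old one. So serving $x-x^0$ serves $x$ on the main groups. On the removed groups, $x$ is passed unchanged to the side instance.

Every sum of new cost at most $1$ lies in $\im{C_1U}$. By (G4), \eqref{vol} and $\varepsilon\ge1/l$, we may take the new width to be
\[
W'=C\varepsilon\tau^{\theta r}W\le\tau^{-1/4}W.
\]
By alternative (B),
\begin{equation}\label{caseB}
\varepsilon^{-\gamma_D}\varphi(W',k/4)\le C\tau^{\theta r}\varphi(W,k).
\end{equation}

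\head{The validity of the construction.}
For a given query, the single instances that it uses, the side instance and the main groups concern disjoint sets of atoms. Together these are all the atoms that were not forbidden when the query arrived. Each part takes at most $k/4$ steps, and the sums of the parts add up to the required sum. Each new instance has at least $k/l^5\ge K$ steps, and receives at most one query for each old query.

\head{The number of words.}
We compare each contribution with $Z$.

(i) The single instances have total length $N$, and their atoms have length $\mu/K$. They use at most $K^{-\delta}l^{5d_0}Z$ words.

(ii) The side instance has length $O(N\log n/\tau_{r+2})$. It uses $O(Z\log n/\tau_{r+2})$ words.

(iii) In Case A, the instances have total length at most $N$, and each has length at most $2N/l$. By \eqref{caseA}, they use at most $Cl^{\theta r-\delta}Z$ words.

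(iv) In Case B, the instances of the caps have width at most $\tau^{-1/4}W$. By \eqref{caseB}, they use at most $C\tau^{\theta r-\delta/4}Z$ words.

(v) The stock has at most $K(2K)^r$ words, whereas $Z\ge K^{3d_0}N/k\ge K^{3d_0}$.

By the choice of $\theta$, each contribution is $o(Z)$. In (i)--(iv) the product $WN\mu$ drops by a fixed power of $n$, as promised. This proves the Proposition, and with it part (1). \hfill$\Box$

\subsection{The lower bound}

Fix $d\ge2$ and put $\kappa=d(d-1)/(d+1)$. Constants now depend only on $d$. For $\rho>0$ and a unit vector $u\in\R^d$, let $z_\rho(u)$ be the point of $\Z^d$ in the ball of radius $\rho$ about $0$ that maximizes $u\cdot z$. It is unique for almost every $u$. Below, $u$ is uniformly random on the sphere.

\medskip\noindent\textbf{Lemma 4.} \emph{For $\rho>0$ and $\Lambda\ge1$, there is a set of \emph{bad} directions, of probability at most $C/\Lambda$, such that for every $z\in\Z^d$,}
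\[
\Pr[\,u\text{ is not bad and }z_\rho(u)=z\,]\le C\Lambda\rho^{-\kappa}.
\]

\head{Proof.}
If $\rho^d\le\Lambda$, the bound is trivial. Otherwise define $h<\rho$ by $h^{(d+1)/2}\rho^{(d-1)/2}=\Lambda$. Call $u$ bad if the cap of the ball with height $h$ in direction $u$ contains no lattice point.

This cap contains a cylinder with axis $u$, height $h/2$ and radius $\sqrt{h\rho}/2$. Khinchine's flatness theorem states that a convex body without lattice points has width at most $C$ with respect to some nonzero $w\in\Z^d$. (Its use for caps of a ball goes back to \cite{BL2}.) So for a bad $u$ there is such a $w$ with $|w|\le C/h$, whose component orthogonal to $u$ has length at most $C/\sqrt{h\rho}$. The probability that $u$ is bad is thus at most
\[
\sum_{0<|w|\le C/h}C\big(|w|\sqrt{h\rho}\big)^{-(d-1)}\le Ch^{-1}(h\rho)^{-(d-1)/2}=C/\Lambda .
\]
If $u$ is not bad and $z=z_\rho(u)$, then $|z-\rho u|^2\le2h\rho$. For a given $z$, this has probability at most
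\[
C(h/\rho)^{(d-1)/2}=C(\Lambda/\rho^d)^{(d-1)/(d+1)}\le C\Lambda\rho^{-\kappa}.\eqno\Box
\]

\head{The network.}
Let $L$ be the power of two with $2k\le L<4k$. Put
\[
M=\lfloor(n/(L+1))^{1/d}\rfloor,\qquad\Gamma=(\Z/M\Z)^d,\qquad\rho_0=\frac M{4L\log L}.
\]
Let $g(t)$ be the largest power of two that divides $t$. Let $S_t$ be the image in $\Gamma$ of the lattice points in the ball of radius $g(t)\rho_0$.

We have $\sum_{t\le L}g(t)\le L\log L$, so the radii add up to at most $M/4$. Hence two sequences of such lattice points that have the same sum in $\Gamma$ have the same sum in $\Z^d$.

For $y\in\Gamma$ and a direction $u$, consider the path that starts at $(y,0)$ and whose $t$-th edge is $z_{g(t)\rho_0}(u)$. For almost every $u$, any other choice of edges has a smaller total inner product with $u$. So this path is the only one between its ends, and the same is true of each of its subpaths.

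\head{Counting the shortcuts.}
Take $\Lambda=C\log L$, with $C$ so large that with probability at least $\frac12$ the direction $u$ is bad for none of the $\log L+1$ radii. Call such a direction \emph{good}. Choose $y$ uniformly and independently of $u$.

Suppose that a set $E$ of shortcuts gives $k$ steps. By uniqueness, a route between the ends of our path uses only vertices of the path. It has at most $k\le L/2$ edges. So the shortcuts with both ends on the path have spans that add up to at least $L/2$, where the span of a shortcut is the number of layers it advances.

A shortcut of span $\lambda$ passes over a position $t$ with $g(t)>\lambda/2$. By uniqueness, all of our paths that contain both its ends use the same edge at position $t$. For each fixed $u$, the path contains the first end with probability $1/|\Gamma|$. By Lemma 4, the probability that $u$ is good and both ends lie on the path is at most $C\Lambda(\lambda\rho_0)^{-\kappa}/|\Gamma|$. Taking expectations of the total span, we get
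\[
|E|\ \ge\ \frac{c\,|\Gamma|L}{\Lambda}\ \min_{1\le\lambda\le L}\frac{(\lambda\rho_0)^\kappa}{\lambda}.
\]

\head{(Case A)} $d=2$. Then $\kappa=\frac23$, and the minimum is at $\lambda=L$. Up to logarithmic factors, the bound is $|\Gamma|M^{2/3}=\Theta((n/k)^{4/3})$.

\head{(Case B)} $d\ge3$. Then $\kappa>1$, and the minimum is at $\lambda=1$. Up to logarithmic factors, the bound is
\[
n\,(n/k^{d+1})^{(d-1)/(d+1)}=n^{2d/(d+1)}/k^{d-1}.
\]

Choosing the best $d$ for the given $\beta$ proves part (2). \hfill$\Box$

\section{Open Problems}

The main question is whether $e(\beta)$ is the right exponent for all directed graphs. We conjecture that it is. By our upper bound, a counterexample cannot be an abelian network. A first test is the class of networks over non-abelian groups. There our proof breaks down, since it rewrites interleaved sets of layers independently of one another.

Our bounds also leave a factor $n^{o(1)}$. On the path, all the interest of the problem lies within this factor. We do not know how large it must be for abelian networks, or how quickly the shortcuts can be found.

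\end{document}
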